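\documentclass[pre,10pt,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\kp}{K^{\rm bb|s}}
\newcommand{\bc}{\bm{c}}
\newcommand{\bq}{\bm{q}}
\newcommand{\bg}{\bm{g}}
\newcommand{\bQ}{\bm{Q}}
\newcommand{\bi}{\bm{i}}
\newcommand{\bj}{\bm{j}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\ba}{\bm{a}}
\newcommand{\ii}{{\rm i}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\allowdisplaybreaks[1]

\begin{document}

\title{Relaxation spectrum of hidden state inference in non-equilibrium Langevin dynamics on large networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the spectrum of relaxation rates of the error made when the hidden nodes of a large linear stochastic network are inferred from the trajectories of the observed nodes. This spectrum was known for symmetric couplings, where it is real. We treat Gaussian couplings with any symmetry parameter $-1<\eta<1$ and any ratio $\alpha>0$ of observed to hidden nodes. In the thermodynamic limit the eigenvalues of the posterior drift fill a two-dimensional region, without outliers, and we give this region and the density on it by an explicit rational parametrization. We also prove that the annealed equation for the posterior power spectrum is exact. That equation nevertheless misses the slowest modes, because the node-averaged error correlation decays strictly faster than they do. At the stability threshold of the hidden network the slowest relaxation time diverges as $[\alpha(1-\eta^2)/2]^{-1/2}$, whereas the root mean square correlation time is known to grow only as $\alpha^{-1/4}$.
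\end{abstract}

\maketitle

\section{Introduction}

When only part of a stochastic network can be monitored, one wants to know how large the error in reconstructing the other nodes is, and for how long an error persists. For linear dynamics with Gaussian noise both are fixed by the posterior drift, the matrix that governs fluctuations of the hidden variables around their inferred mean. Its eigenvalues are the relaxation rates and oscillation frequencies of the inference error.

Bravi, Opper and Sollich~\cite{BOS} studied this problem for large networks with random couplings. For symmetric hidden-hidden couplings, $\eta=1$, they obtained the whole spectrum of the posterior drift from Random Matrix Theory. For $\eta<1$, where detailed balance is broken, they obtained an algebraic equation for the trace of the posterior power spectrum, within an annealed approximation. The Extended Plefka Expansion gives the same equation~\cite{plefka}, and its critical behavior was analyzed in~\cite{critical}. Ref.~\cite{BOS} left open the relaxation spectrum and its support for $\eta<1$. It also asked whether the algebraic equation has a free probability interpretation, and suggested examining the spectrum that results if the equilibrium relation between correlation and Green's function is imposed out of equilibrium. To our knowledge these questions have not been answered.

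More is known about neighboring problems. Without observations the drift obeys the elliptic law~\cite{sommers}, and covariance spectra have been studied in~\cite{hu,feng}. Riccati recursions whose randomness is redrawn at each time step were treated in~\cite{vakili}. Spectra of non-Hermitian polynomials in free variables can be computed from regularized matrix equations~\cite{BSS}. Very recently, convergence of the eigenvalues to these limits was proved for polynomials in GUE matrices, including the convergence of the support~\cite{collins}, and for polynomials in non-Gaussian matrices~\cite{han}. A variational formula for the associated determinants is given in~\cite{kargin}. These general results characterize a limit through a matrix-valued problem, and leave its solution to be found model by model. They also do not apply as stated to the posterior drift, which is defined by a Riccati equation.

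In this paper we solve the limiting problem for all $-1<\eta<1$. We use quaternionic Green's functions~\cite{quat}. The new step is that all unknowns can be eliminated down to three real variables, and that the remaining function is concave on a family of nested spheres. This selects the correct solution everywhere in the complex plane and gives the density and its support explicitly. From these we obtain the slowest relaxation time, which has a new critical exponent, and we answer the other two questions of~\cite{BOS}. The derivations are rigorous and use neither replicas nor an annealed average.

Section~\ref{sec:model} defines the model and reduces the Riccati equation to a quadratic eigenvalue problem. Section~\ref{sec:result} states the limiting spectrum, and section~\ref{sec:derivation} derives it. Section~\ref{sec:times} treats the power spectrum and the relaxation times, and section~\ref{sec:discussion} concludes. The appendices contain the algebra, the properties of the Green's function and the finite size estimates.

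\section{Model and general expression for the posterior spectrum}
\label{sec:model}

We take the model of~\cite{BOS}, with $N$ hidden (bulk) variables $x^{\rm b}$ and $N^{\rm s}$ observed (subnetwork) variables $x^{\rm s}$,
\be
\partial_t x^{\rm b}=Kx^{\rm b}+K^{\rm bs}x^{\rm s}+\xi^{\rm b},\qquad
\partial_t x^{\rm s}=K^{\rm ss}x^{\rm s}+K^{\rm sb}x^{\rm b}+\xi^{\rm s}.
\ee
The noises are white and isotropic, with variances $\sigma_{\rm b}^2$ and $\sigma_{\rm s}^2$. The hidden-hidden couplings are $K=-\lambda+J$, with $\langle J_{il}^2\rangle=j^2/N$ and $\langle J_{il}J_{li}\rangle=\eta j^2/N$ for $i\neq l$. We choose the unit of time so that $j=1$ and write
\be
\mu=1+\eta,\qquad \kappa=1-\eta,\qquad
J=\tfrac12\big[\sqrt{\mu}\,(G+G^T)+\sqrt{\kappa}\,(G-G^T)\big],
\ee
where $G$ has independent real centered Gaussian entries of variance $1/N$. The entries of $K^{\rm sb}$ are centered Gaussians of variance $k^2/N$, independent of each other and of $J$. They enter only through $B=\sigma_{\rm b}K^{\rm sb}/\sigma_{\rm s}$, whose entries have variance $\beta/N$ with $\beta=(\sigma_{\rm b}k/\sigma_{\rm s}j)^2$.

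The thermodynamic limit is $N\to\infty$ with $N^{\rm s}/N\to\alpha$. Throughout,
\be
\alpha>0,\qquad \beta>0,\qquad -1<\eta<1 .
\ee
The isolated hidden network is stable for $\lambda>\mu$, but our results hold for every real $\lambda$.

In the stationary regime, deviations from the posterior mean obey $\partial_t\delta x^{\rm b}=\kp\delta x^{\rm b}+\xi^{\rm b}$, where~\cite{BOS}
\be
\kp=K-A,\qquad A^2-AK-K^TA=B^TB .
\label{riccati}
\ee
Here $A$ is the symmetric solution for which all eigenvalues $r_1,\dots,r_N$ of $\kp$ have negative real part. It exists and is unique with probability one, since $B$ then annihilates no eigenvector of $K$~\cite{lancaster}.

Multiplying out and using \eqref{riccati} gives the standard spectral factorization
\be
M_N(z)\equiv(K^T+z)(K-z)+B^TB=(K^{{\rm bb|s}\,T}+z)(\kp-z).
\label{pencil}
\ee
The zeros of $\det M_N(z)$ are therefore the numbers $\pm r_i$. With $z=x+\ii y$, the eigenvalue density of $\kp$ is $\nabla^2U_N/4\pi$ in the half plane $x<0$, where
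\be
U_N(z)=\frac1N\ln|\det M_N(z)|^2 .
\label{UN}
\ee
The same matrix gives the two-sided Laplace transform of the node-averaged posterior covariance $C_N(t)$,
\be
\tilde C_N(z)=\frac{\sigma_{\rm b}^2}{N}\operatorname{Tr}M_N(z)^{-1}.
\label{CN}
\ee
For symmetric $K$, $M_N(z)$ is a fixed symmetric matrix minus $z^2$, which is the case solved in~\cite{BOS}. Otherwise it contains the term $z(K-K^T)$ and is not Hermitian away from the imaginary axis.

\section{Spectrum of the posterior drift}
\label{sec:result}

\subsection{Density and support}

The spectrum is parametrized by two real numbers $R>1$ and $m>0$. We abbreviate
\be
p=(R-1)m-1,\qquad D_t=1+tp+t^2m,
\ee
and introduce the three functions
\be
\Psi=\ln R+\alpha\ln D_\beta+\lambda^2\,\frac{p+2\mu m}{D_\mu}-2,\qquad
a=\frac{2\kappa-(R-1)p}{R-\eta^2},\qquad
b=\frac1\kappa+\frac1{R-\eta}.
\label{Psiab}
\ee
The combination $\Psi+Xa+Yb$ is stationary in $m$ and $R$ exactly when
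\begin{align}
X&=\frac{R-\eta^2}{(R-1)^2}\left[\frac{\alpha\beta(R-1+\beta)}{D_\beta}+\frac{\lambda^2(R-\eta^2)}{D_\mu^2}\right],
\label{X}\\
Y&=(R-\eta)^2\left[\frac1R+\frac{\alpha\beta m}{D_\beta}+\frac{\lambda^2m(1-\mu^2m)}{D_\mu^2}-X\,\frac{2p+1+a}{R-\eta^2}\right].
\label{Y}
\end{align}
Let $\mathcal P$ be the set of pairs $(R,m)$ with
\be
R>1,\qquad 4m>p^2,\qquad 0\le(R-\eta^2)^2\,Y<\kappa^2(R-\eta)^2(4m-p^2)\,X .
\label{region}
\ee
We call the set $\mathcal B$ of points $z=\pm\sqrt X\pm\ii\sqrt Y$ with $(R,m)\in\mathcal P$ the \emph{interior region}. Let $S$ be the closure of its left half.

The main result of this paper is the following.

\emph{Each point of $\mathcal B$ comes from exactly one pair $(R,m)\in\mathcal P$. As $N\to\infty$, the eigenvalue distribution of $\kp$ converges weakly, in probability, to the distribution that has density}
\be
\rho=\frac{a+b}{2\pi}-\frac1\pi\Big[X\,\nabla a\cdot H^{-1}\nabla a+Y\,\nabla b\cdot H^{-1}\nabla b\Big]
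\label{density}
\ee
\emph{on the left half of $\mathcal B$ and no other weight. Here gradients are taken in $(R,m)$, and $H=\Psi''+Xa''+Yb''$ is a combination of $2\times2$ Hessians that is invertible on $\mathcal P$. The support of this distribution is $S$, which is compact and does not touch the imaginary axis. The set of eigenvalues converges to $S$ in Hausdorff distance, in probability.}

The quantities $X$, $Y$ and $\rho$ are all rational functions of $(R,m)$. No self-consistency equation remains to be solved.

\subsection{Special cases}

Two cases illustrate these formulas and provide checks. If we formally set $\alpha=0$, with $\lambda>\mu$, and eliminate $m$, then $\Psi+x^2a+y^2b$ becomes
\be
\left[\ln R+\frac{(\lambda+|x|)^2}{R+\eta}+\frac{y^2}{R-\eta}\right]+\frac{(\lambda-|x|)^2}{\mu}+\frac{y^2}{\kappa}-2 .
\ee
The stationary value of the bracket over $R$ is harmonic in $z$. The other terms give $\rho=1/[\pi(1-\eta^2)]$, which is the elliptic law~\cite{sommers}.

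For $\eta=0$, $\beta=1$, $\lambda=0$ and any $\alpha$, the parameter $R$ is fixed by $|z|^2=R(R-1-2\alpha)/(R-1)$, and
\be
\rho=\frac{\alpha}{2\pi x^2}+\frac1\pi\,\frac{(R-1)^2+4\alpha}{(R-1)^2+2\alpha}
\qquad\text{where}\qquad x^2\big[4\alpha R-(R-1)^2\big]>\alpha^2R .
\ee
For large $\alpha$ the support tends to the ellipse $4(x+\sqrt\alpha)^2+y^2\le4/3$. Its area is $2\pi/3$ and the density on it tends to $3/2\pi$, so the total weight is one.

\section{Thermodynamic limit by quaternionic Green's functions}
\label{sec:derivation}

The main step in this section is a variational formula for the limit of $U_N$, equation \eqref{minmax} below. The result of section~\ref{sec:result} follows from it by differentiation.

\subsection{Free limit}

Let $s_1,s_2$ be standard semicircular variables and $w$ a free Poisson (Mar\v cenko--Pastur) variable of rate $\alpha$. They are taken to be free, in a von Neumann algebra with faithful normalized trace $\varphi$~\cite{mingo}. We write $\|T\|_2^2=\varphi(T^*T)$. The limit of \eqref{pencil} is
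\be
M(z)=M_0(z)+\beta w,\qquad M_0(z)=(K^*+z)(K-z),\qquad
K=-\lambda+\sqrt{\mu/2}\,s_1+\ii\sqrt{\kappa/2}\,s_2 .
\ee
Define $U_\epsilon(z)=\varphi[\ln(M^*M+\epsilon^2)]$, and let $U(z)$ be its decreasing limit as $\epsilon\to0$. Appendix~\ref{app:finite} proves two statements that link these objects to finite networks.
\begin{itemize}
\item[(F1)] For every $z\ne0$, $U_N(z)\to U(z)$ in probability. The distribution of the eigenvalues $r_i$, plus that of the $-r_i$, converges weakly in probability to $\nabla^2U/4\pi$.
\item[(F2)] Almost surely, on any compact set where $M(z)$ is invertible, $M_N(z)^{-1}$ is uniformly bounded for large $N$ and $N^{-1}\operatorname{Tr}M_N^{-1}\to\varphi(M^{-1})$.
\end{itemize}

\subsection{The Green's function and its inverse}

We represent quaternions as $2\times2$ matrices, with
$\bi=\left(\begin{smallmatrix}\ii&0\\0&-\ii\end{smallmatrix}\right)$ and
$\bj=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$.
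Only the three-dimensional real span of $1,\bi,\bj$ is needed, and $|\cdot|$ denotes its Euclidean norm. For $\bq=q_0+q_1\bi-\epsilon\bj$ with $\epsilon>0$, the Green's function is
\be
\bg(\bq)=({\rm id}\otimes\varphi)\big[\operatorname{diag}(M,M^*)+\bq\big]^{-1}=g_0+g_1\bi+g_2\bj .
\label{green}
\ee
In terms of $T=M+q_0+\ii q_1$, its components are
\be
g_0+\ii g_1=\varphi\big[T^*(TT^*+\epsilon^2)^{-1}\big],\qquad g_2=\epsilon\,\varphi\big[(T^*T+\epsilon^2)^{-1}\big]>0 .
\label{gcomp}
\ee

The inverse of this map can be written down. For $\bc=c_0+c_1\bi+c_2\bj\neq0$, set
\be
m=|\bc|^2,\qquad R=|1+\bc|^2/|\bc|^2 .
\ee
Then $p=2c_0$ and $D_t=|1+t\bc|^2$, and $R>1$ means $c_0>-1/2$. On this half space define
\be
F(\bc)=\Psi+x^2a+y^2b-\frac{\big[2\kappa x(R-\eta)c_1-y(R-\eta^2)\big]^2}{\kappa(R-\eta)(R-\eta^2)D_\kappa}.
\label{F}
\ee
This function is even in $c_2$. It is real analytic except at $\bc=0$ and $\bc=-1/\beta$, where it tends to $+\infty$ and $-\infty$ respectively. We also need
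\be
\Lambda=\frac{\partial F}{\partial(c_2^2)}\bigg|_{c_0,c_1},\qquad
\bQ(\bc)=-\frac12\frac{\partial F}{\partial c_0}+\frac12\frac{\partial F}{\partial c_1}\,\bi+c_2\Lambda\,\bj ,
\label{Q}
\ee
so that $dF=-\tr(\bQ\,d\bc)$. On the plane $c_2=0$ we identify $\bc$ with the complex number $c=c_0+\ii c_1$. There $F=2\re f(c)$, with
\be
f(c)=\ln\frac{1+c}{c}+\alpha\ln(1+\beta c)+\frac{\lambda^2c}{1+\mu c}-\frac{z^2c}{1+\kappa c}-1 .
\label{f}
\ee

Appendices~\ref{app:dyson} and~\ref{app:inversion} establish the following properties at every regular point $\bc$ of $F$ with $R>1$.
\begin{itemize}
\item[(G1)] If $c_2>0$ and $\Lambda<0$, then $\bg(\bQ(\bc))=\bc$.
\item[(G2)] If $c_2=0$ and $\Lambda<0$, then $T=M-f'(c)$ is invertible, $\varphi(T^{-1})=c$ and $\|T^{-1}\|_2^2=-1/\Lambda$.
\item[(G3)] If $x\neq0$, $c_2>0$ and $\nabla F=0$, then the Hessian of $F$ is nonsingular.
\end{itemize}
Properties (G1) and (G2) also hold for $\alpha=0$. We mark that case by a subscript $0$ on $M$, $\bg$, $F$, $f$, $\bQ$ and $\Lambda$.

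\subsection{Variational formula}

The surfaces of constant $R>1$ are nested spheres $\Sigma_R$. We now show that for every $z$
\be
U(z)=\min_{R>1}\Phi(R),\qquad \Phi(R)=\max_{\bc\in\Sigma_R}F(\bc),
\label{minmax}
\ee
and that $\Phi$ has exactly one stationary point.

\subsubsection{Concavity on the spheres}

On the half $c_2\ge0$ of $\Sigma_R$ we use coordinates $(m,c_1)$. They range over the filled ellipse on which
\be
c_2^2=m-p^2/4-c_1^2\ \ge 0 ,
\ee
and $c_2^2$ is a strictly concave function of them. At fixed $R$ the quantities $p$, $a$ and $D_t$ are affine in $m$, and $D_t$ is increasing in $m$ for $t>0$. Moreover
\be
\frac{\partial\Psi}{\partial m}=\frac{\alpha\beta(R-1+\beta)}{D_\beta}+\frac{\lambda^2(R-\eta^2)}{D_\mu^2}
\ee
is positive and has a negative derivative in $m$. The fraction in \eqref{F} is the square of an affine function divided by a positive affine function, so it is convex.

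It follows that $F$ is concave in $(m,c_1)$. For $x\ne0$ its Hessian in these variables is negative definite. For $x=0$, $F$ does not depend on $c_1$ and is strictly increasing in $m$. Its maximum is then at the end of the ellipse with largest $m$, which is the real point
\be
c=c_R\equiv1/(\sqrt R-1)>0 .
\ee
In both cases the maximizer on $\Sigma_R$ is unique up to the sign of $c_2$.

The sphere $\Sigma_R$ is the image of the unit sphere under the smooth map $\bm n\mapsto(\sqrt R\,\bm n-1)^{-1}$. By the envelope theorem, $\Phi$ is therefore continuously differentiable in $R$ and $z$. Finally, $\Phi(R)\ge2\re f(c_R)$, and by \eqref{f} this tends to $+\infty$ both for $R\to1$ and for $R\to\infty$, locally uniformly in $z$.

\subsubsection{Removing the regularization}

For $\epsilon>0$ let $\Phi_\epsilon(R)$ be the maximum of $F+2\epsilon c_2$ on $\Sigma_R$. The maximizer has $c_2>0$, because $F$ is even in $c_2$ and the added term is linear. It is unique, because $c_2$ is strictly concave in $(m,c_1)$. So $\Phi_\epsilon$ is differentiable, and since $\Phi_\epsilon\ge\Phi$ it attains a minimum.

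At the corresponding point $\bc_\epsilon$ the full gradient of $F+2\epsilon c_2$ vanishes. This says that $\bQ(\bc_\epsilon)=-\epsilon\bj$, and in particular $\Lambda<0$. By (G1), $\bc_\epsilon=\bg(-\epsilon\bj)$.

Both $\min_R\Phi_\epsilon=F(\bc_\epsilon)+2\epsilon c_2$ and $U_\epsilon$ therefore have derivative $2g_2$ with respect to $\epsilon$. For large $\epsilon$ we have $\bc_\epsilon=\bj/\epsilon+O(\epsilon^{-2})$, and \eqref{F0} below shows that both equal $\ln\epsilon^2+o(1)$. Hence $U_\epsilon=\min_R\Phi_\epsilon$ for all $\epsilon>0$. Taking the infimum over $\epsilon$ and exchanging the two infima gives \eqref{minmax}.

\subsubsection{Uniqueness of the saddle point}

Call $\bc$ a \emph{saddle point} if
\be
R>1,\qquad c_2\ge0,\qquad\nabla F=0,\qquad\Lambda\le0 .
\label{saddle}
\ee
For $c_2>0$ these conditions force $\Lambda=0$. At any stationary point of $F$, the differential in the coordinates $(m,c_1)$ of the sphere is
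\be
dF=\Lambda\,d(c_2^2).
\label{KKT}
\ee
By concavity, a stationary point is thus the maximizer on its sphere exactly when $\Lambda\le0$. So saddle points correspond one to one to stationary points of $\Phi$, and at least one exists.

Suppose that a saddle point has $c_2=0$ and lies on $\Sigma_{R_1}$. As a function of $1+1/c$, $\re f$ is subharmonic and nonconstant outside the unit disc. By the three circles theorem, the maximum $\phi(R)$ of $2\re f$ on the circle $\Sigma_R\cap\{c_2=0\}$ is convex in $\ln R$. By the maximum principle it is not constant on any interval. Since $\phi(R_1)$ is attained at a stationary point of $f$, $R_1$ is the only minimizer of $\phi$. But $\Phi\ge\phi$, with equality at $R_1$, so $R_1$ is the only global minimizer of $\Phi$.

Suppose instead that a saddle point has $c_2>0$, which requires $x\ne0$. By (G3) and the inverse function theorem, $\bQ(\bc)=-\epsilon\bj$ has a nearby solution for small $\epsilon>0$. By (G1) this solution is $\bc_\epsilon$. The saddle point is therefore $\lim_{\epsilon\to0}\bc_\epsilon$, so there is only one of this kind. It also has $F=U$, so its value of $R$ is a global minimizer of $\Phi$.

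Each sphere carries only one maximizer with $c_2\geq0$. The two cases together therefore show that there is exactly one saddle point $\bc(z)$.

\subsection{From the potential to the spectrum}

The locally uniform divergence of $\Phi$ keeps $\bc(z)$ in a compact set of regular points of $F$ when $z$ is bounded. A limit of saddle points is a saddle point, so $\bc(z)$ is continuous. By the envelope theorem $U$ is continuously differentiable, and its gradient is that of $F$ at fixed $\bc$.

\subsubsection{Density}

Where $c_2>0$, the variables $(R,m,c_1)$ are local coordinates. Stationarity in $c_1$ makes the square in \eqref{F} vanish, so
\be
c_1=\frac{y\,(R-\eta^2)}{2\kappa x\,(R-\eta)} .
\ee
Stationarity in $m$ and $R$ then reads $x^2=X$ and $y^2=Y$. The conditions $y^2\geq0$ and $m-p^2/4-c_1^2>0$ give \eqref{region}. Conversely, every pair in $\mathcal P$ yields a saddle point in this way. Thus $\mathcal B$ is the open set $\{z:c_2(z)>0\}$, and uniqueness of the saddle point makes the pair $(R,m)$ unique.

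The matrix $H$ is the Schur complement of the $c_1c_1$ entry in the Hessian of $F$, so it is invertible by (G3). On $\mathcal B$ we have $\partial_xU=2xa$ and $\partial_yU=2yb$. Differentiating the stationarity conditions gives $\partial_x(R,m)=-2xH^{-1}\nabla a$ and $\partial_y(R,m)=-2yH^{-1}\nabla b$. Hence $\nabla^2U/4\pi$ equals \eqref{density}.

Where $c_2=0$, the saddle point satisfies $f'(c)=0$, that is,
\be
z^2=Z(c)\equiv(1+\kappa c)^2\left[-\frac1c+\frac1{1+c}+\frac{\alpha\beta}{1+\beta c}+\frac{\lambda^2}{(1+\mu c)^2}\right].
\label{Z}
\ee
Outside the closure $\overline{\mathcal B}$, $c(z)$ is a continuous root of this algebraic equation and is therefore holomorphic. So $U=2\re f$ is harmonic there.

The boundary of $\mathcal B$ carries no weight. It is a semialgebraic set without interior, so it has locally finite length. Since $\nabla U$ is continuous, Gauss's theorem shows that a disc of radius $\delta$ has weight $o(\delta)$, locally uniformly. Covering a bounded part of the boundary by $O(1/\delta)$ such discs proves the claim.

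\subsubsection{Support}

To see that the support of $\nabla^2U$ is all of $\overline{\mathcal B}$, it suffices to check that the rational function \eqref{density} is not identically zero. Its form is unchanged if we use the variables $(R,p)$. Let $R\to\infty$ at fixed $p$, and put $\psi(p)=\alpha\ln(1+\beta p)+\lambda^2p/(1+\mu p)-2$. Then
\be
\Psi=\ln R+\psi+O(R^{-1}),\qquad a=-p+O(R^{-1}),\qquad b=\kappa^{-1}+R^{-1}+O(R^{-2}),
\ee
and these expansions can be differentiated. They give $X\to\psi'$, $Y\simeq R$, $H_{RR}\simeq R^{-2}$, $H_{Rp}=O(R^{-2})$ and $H_{pp}\to\psi''$. Hence $2\pi\rho\to1/\kappa-p-2\psi'/\psi''$, which grows like $p$ for large $p$ and so is not zero. By (F1) the support is bounded, and therefore $\overline{\mathcal B}$ is compact.

\subsubsection{Absence of outliers}

We show that $\Lambda<0$ outside $\overline{\mathcal B}$ by a maximum principle. A related implication, from harmonicity to invertibility, appears in~\cite{collins}. Take a disc outside $\overline{\mathcal B}$. On it
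\be
\Lambda=\Lambda_0+\frac{\alpha\beta^2}{|1+\beta c|^2}\le0,\qquad -f_0'(c)=\frac{\alpha\beta}{1+\beta c},
\ee
and so $\Lambda_0<0$. By (G2) for $\alpha=0$, the operator
\be
V(z)=\sqrt\alpha\,\beta\,\big[(1+\beta c(z))M_0(z)+\alpha\beta\big]^{-1}
\ee
exists, is holomorphic in $z$, and has $\|V\|_2^2=1-\Lambda/\Lambda_0\le1$.

If $\Lambda$ vanished at a point of the disc, the maximum principle for Hilbert space valued functions would make $V$ constant. But $M_0=K^*K+z(K-K^*)-z^2$, and $K^*K$, $K-K^*$ and $1$ are linearly independent. Both $1+\beta c$ and $z(1+\beta c)$ would then be constant, which is impossible. So $\Lambda<0$, and (G2) shows that $M(z)$ is invertible. By continuity $\Lambda=0$ on $\overline{\mathcal B}$, and thus
\be
\overline{\mathcal B}=\{z:\Lambda=0\ \text{at the saddle point}\}.
\label{support}
\ee

On the imaginary axis the saddle point is $c_R$, where $\partial F/\partial m>0$ and $\partial(c_2^2)/\partial m<0$. By \eqref{KKT}, $\Lambda<0$ there, so $\overline{\mathcal B}$ does not meet this axis. Now (F1) gives the limiting distribution and places eigenvalues near every point of $S$, while (F2) excludes eigenvalues at any fixed distance from $S$. This completes the derivation of the main result.

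\section{Posterior correlations and relaxation times}
\label{sec:times}

\subsection{Posterior covariance in Laplace space}

Combining \eqref{CN}, (F2), (G2) and \eqref{support}, we have almost surely
\be
\tilde C_N(z)\to\sigma_{\rm b}^2\,c(z),\qquad z\notin\overline{\mathcal B},
\label{Climit}
\ee
where $c(z)$ is the only root of \eqref{Z} with $R>1$ and $\Lambda<0$. Equation \eqref{Z} is the annealed equation of Sec.~IV\,B of~\cite{BOS}, written in our units. That equation is therefore exact, and \eqref{Climit} specifies both its branch and its domain of validity.

For imaginary $z$, every positive root of \eqref{Z} is a saddle point, by the argument just given for $c_R$. The physical solution is thus the unique positive root. Since $\tilde C_N(\ii\omega)=O(\omega^{-2})$ uniformly for large $N$, the correlator $C_N(t)$ converges to the Fourier transform $C(t)$ of $\sigma_{\rm b}^2c(\ii\omega)$. This includes the inference error $C_N(0)$.

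The free probability interpretation asked for in~\cite{BOS} can be read off from (G2). The function $-f_0'$ inverts the Green's function $q\mapsto\varphi[(M_0(z)+q)^{-1}]$, and $\alpha\beta/(1+\beta c)$ is, up to signs, the $R$-transform of the Wishart term. So \eqref{Z} is the addition law for the free sum $M_0(z)+\beta w$, evaluated at the origin. Out of equilibrium the frequency enters the first summand itself, and not only the argument of the Green's function.

\subsection{Slowest relaxation time}

\subsubsection{Spectral edge}

By the main result, the slowest relaxation rate $\min_i(-\re r_i)$ converges in probability to the number $\Gamma=1/\tau_{\max}>0$ given by
\be
\Gamma^2=\inf_{(R,m)\in\mathcal P}X(R,m).
\label{Gamma}
\ee
This can be reduced to a problem in one variable. Evaluating \eqref{X} at a real point $c>0$ gives
\be
X_+(c)=\alpha\beta\,\frac{(1+\kappa c)(1+\mu c)}{(1+2c)^2}\,\frac{1+2c+\beta c^2}{(1+\beta c)^2}
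+\frac{\lambda^2(1+\kappa c)^2}{(1+2c)^2(1+\mu c)^2}.
\label{Xplus}
\ee
Let $c_{\rm e}$ be the smallest positive solution of $Z(c)=X_+(c)$. We show that
\be
\inf_{0<c\le c_{\rm e}}X_+(c)\ \le\ \Gamma^2\ \le\ X_+(c_{\rm e}).
\label{bounds}
\ee
For $\beta\ge1$ the two bounds coincide, so that $\Gamma^2=X_+(c_{\rm e})$. Indeed, the first fraction in \eqref{Xplus} and the $\lambda^2$ term are nonincreasing because $\kappa,\mu<2$, and the second fraction has derivative $2(1-\beta)/(1+\beta c)^3$.

For the upper bound, take $c>0$ with $Z(c)\geq0$ and real $z=x$ with $x^2=Z(c)$. Then $c$ is a stationary point of $F$. On its sphere $\partial F/\partial m$ has the sign of $X_+(c)-x^2$, and $\partial(c_2^2)/\partial m<0$. By \eqref{KKT}, $\Lambda$ has the sign of $Z(c)-X_+(c)$.

The function $Z$ runs from $-\infty$ to $+\infty$ on $c>0$. It has a single zero $c_*$, since each zero is a saddle point for $z=0$. As $X_+$ is positive and bounded, $c_{\rm e}$ exists and exceeds $c_*$. Every $c\in[c_*,c_{\rm e}]$ is the saddle point for $x^2=Z(c)$, and $\Lambda=0$ at $c_{\rm e}$. By \eqref{support}, the point $-\sqrt{X_+(c_{\rm e})}$ belongs to $S$.

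For the lower bound, let $x+\ii y\in\mathcal B$ have parameters $(R,m)$, and suppose $x^2<X_+(c_{\rm e})$. The saddle point for the \emph{real} argument $z=x$ is some $c'=c_{R'}<c_{\rm e}$. For this real argument, the maximizer of $F$ on $\Sigma_R$ is the point $(m,c_1=0)$ inside the ellipse, because $X(R,m)=x^2$. Therefore, by \eqref{Y},
\be
\Phi'(R)=\partial_R\Psi+x^2\partial_Ra=y^2/(R-\eta)^2\ge0 .
\ee
The only stationary point of $\Phi$ is its minimum at $R'$, so $R\ge R'$ and $c_R<c_{\rm e}$. Since $X$ decreases with $m$, we obtain $x^2=X(R,m)>X_+(c_R)$. This proves \eqref{bounds}.

\subsubsection{Critical region}

Consider few observations near the stability threshold of the hidden network. We set $\lambda=\mu+d\sqrt\alpha$ and let $\alpha\to0$ after $N\to\infty$, at fixed $d$, $\beta$ and $\eta$. With $c=\xi/\sqrt\alpha$, equations \eqref{Z} and \eqref{Xplus} give
\be
\frac{Z}{\sqrt\alpha}\to\kappa^2\left(\xi+\frac{2d}{\mu}-\frac{\kappa}{\mu\xi}\right),\qquad
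\frac{X_+}{\alpha}\to\frac{\kappa\mu}{4}+\frac{\kappa^2}{4\xi^2},
\ee
locally uniformly in $\xi>0$. The first limit changes sign at the point $\xi_*$ with $\kappa/\xi_*=d+\sqrt{d^2+\kappa\mu}$. As $Z$ has only one zero and $X_+\ll\sqrt\alpha$ near it, $\sqrt\alpha\,c_{\rm e}\to\xi_*$.

The second limit decreases with $\xi$. Small $\xi$ cannot lower the infimum in \eqref{bounds}, because the $\lambda^2$ term of \eqref{Xplus} is monotone and is already large there on the scale $\alpha$. The two bounds therefore agree to leading order for every $\beta$, and
\be
\frac{\Gamma^2}{\alpha}\to\frac12\Big[d^2+1-\eta^2+d\sqrt{d^2+1-\eta^2}\Big].
\label{scaling}
\ee
At the threshold $d=0$, with the unit of time restored,
\be
\tau_{\max}\simeq\frac1j\sqrt{\frac{2}{\alpha(1-\eta^2)}} .
\label{taumax}
\ee
This does not depend on the observation strength $\beta$. In the same regime the root mean square correlation time grows as $\alpha^{-1/4}$~\cite{critical}. The two times thus diverge with different exponents.

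\subsubsection{Comparison with the decay of correlations}

The slowest modes are missing from $C(t)$ at all parameter values: there is a $\delta>0$ such that
\be
C(t)=O\big(e^{-(\Gamma+\delta)|t|}\big).
\label{decay}
\ee
To see this, take $z$ with $|x|=\Gamma$. Since $\mathcal B$ is open, the saddle point has $c_2=0$. Let $\gamma(s)$ parametrize the boundary of its ellipse in the $(m,c_1)$ plane. Differentiating $c_2^2=0$ twice along $\gamma$ and using \eqref{KKT}, we find at the saddle point
\be
\frac{d^2F}{ds^2}=F''(\dot\gamma,\dot\gamma)-\Lambda\,(c_2^2)''(\dot\gamma,\dot\gamma)<0 .
\ee
Here we used that both Hessians are negative definite and $\Lambda\le0$. Along this curve $F=2\re f$, and $f'=0$ at the saddle point, so $f''\neq0$.

By the implicit function theorem, $c(z)$ continues holomorphically across every point of the lines $|x|=\Gamma$. For large $|z|$ it is already holomorphic and $O(|z|^{-2})$. By compactness it extends to a wider strip, and shifting the contour of the Fourier integral gives \eqref{decay}.

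This settles the suggestion in~\cite{BOS} to infer a relaxation spectrum from the singularities of $\tilde C(z)$, as one can in equilibrium. For $-1<\eta<1$ those singularities stay strictly beyond the true spectral edge, so the procedure always underestimates $\tau_{\max}$. Without observations, differences of this kind between eigenvalues and averaged dynamics are familiar for non-normal matrices~\cite{chalker}.

\section{Discussion and Conclusions}
\label{sec:discussion}

We have obtained the spectrum of the posterior drift for partially observed linear networks with non-symmetric random couplings. The support is given by \eqref{X}--\eqref{region} and the density by \eqref{density}. Both follow from the variational formula \eqref{minmax}. Its saddle point is a genuine quaternion in the interior region. Outside it the saddle point is a complex number and reproduces the annealed equation of~\cite{BOS}.

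For inference, the main consequence is that the averaged error correlation is an optimistic guide to how long errors persist. Near instability, a slowest relaxation time $\tau$ requires a ratio $\alpha\propto\tau^{-2}$ of observed to hidden nodes, while the scaling of the correlation time would suggest $\alpha\propto\tau^{-4}$. Equation \eqref{riccati} is also the Riccati equation of a linear quadratic regulator with full actuation and state cost $B^TB$. The same results therefore give its closed-loop poles and stability margin.

Several questions remain. We assumed Gaussian couplings and isotropic noise, and excluded the antisymmetric endpoint $\eta=-1$. For $\beta<1$ the slowest rate is given by \eqref{Gamma}, but we have not shown that the one-variable bounds \eqref{bounds} coincide, except asymptotically in the critical region. Out of equilibrium the eigenvalues of the equal-time posterior covariance are not determined by those of the drift, and we have found only their average. Finite size corrections to \eqref{taumax} are also open.

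\appendix

\section{Solution of the Dyson equation}
\label{app:dyson}

In this appendix we set $\alpha=0$ and show that $\bQ_0(\bg_0(\bq))=\bq$ whenever $\bc=\bg_0(\bq)$ has $R>1$.

Let $\bm\zeta=\operatorname{diag}(z,-\bar z)$, so that $\operatorname{diag}(M_0,M_0^*)=(K^*+\bm\zeta)(K-\bm\zeta)$. By the Schur complement formula, $\bc$ is the upper left block of
\be
\mathcal G=\begin{pmatrix}\bc&\bu\\ \bv&\bm d\end{pmatrix}
=({\rm id}\otimes\varphi)\begin{pmatrix}\bq&\ba_++J^*\\ \ba_-+J&-1\end{pmatrix}^{-1},
\qquad \ba_\pm=-\lambda\pm\bm\zeta .
\ee
Here $J=K+\lambda$ has $\varphi(JJ^*)=1$ and $\varphi(J^2)=\eta$. The inverted operator is linear in $s_1,s_2$. Free integration by parts~\cite{mingo} therefore gives the Dyson equation
\be
\mathcal G^{-1}=\begin{pmatrix}\bq-\bm d&\ba_+-\eta\bv\\ \ba_--\eta\bu&-1-\bc\end{pmatrix}.
\ee
We compare this with the block inverse of $\mathcal G$. The lower right block gives $\bm d=\bv\bc^{-1}\bu-(1+\bc)^{-1}$, and the other three give
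\begin{gather}
\ba_+-\eta\bv=\bc^{-1}\bu(1+\bc),\qquad \ba_--\eta\bu=(1+\bc)\bv\bc^{-1},
\label{uv}\\
\bq=\bc^{-1}-(1+\bc)^{-1}+\bv\bc^{-1}\bu-\bc^{-1}\bu(1+\bc)\bv\bc^{-1}.
\label{qeq}
\end{gather}
Equations \eqref{uv} say that
\be
\mathcal E=\tr\Big[\ba_+\bv+\ba_-\bu-\frac\eta2(\bu^2+\bv^2)-(1+\bc)\bv\bc^{-1}\bu\Big]
\ee
is stationary in $\bu$ and $\bv$. Equation \eqref{qeq} says that the variation of $\ln\det(1+\bc)-\ln\det\bc+\mathcal E$ with $\bc$ is $-\tr(\bq\,d\bc)$. The two logarithms add up to $\ln R$. It remains to show that $\ln R-2+\mathcal E$ equals $F_0$ once $\bu$ and $\bv$ are eliminated.

The eigenvalues of $\bc$ are $\gamma_\pm=c_0\pm\ii\nu$, with $\nu^2=c_1^2+c_2^2$. In its orthonormal eigenbasis the linear equations \eqref{uv} decouple entry by entry:
\be
u_{kl}=\gamma_k\frac{(1+\gamma_k)(a_+)_{kl}-\eta\gamma_l(a_-)_{kl}}{\Delta_{kl}},\qquad
v_{kl}=\gamma_l\frac{(1+\gamma_l)(a_-)_{kl}-\eta\gamma_k(a_+)_{kl}}{\Delta_{kl}} .
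\ee
The denominators are $\Delta_{kl}=(1+\gamma_k)(1+\gamma_l)-\eta^2\gamma_k\gamma_l$. They do not vanish, since $\Delta_{\pm\pm}=(1+\kappa\gamma_\pm)(1+\mu\gamma_\pm)$ and $\Delta_{+-}=m(R-\eta^2)$.

In the same basis, with $\chi=xc_1/\nu$, we have $\zeta_{\pm\pm}=\pm\chi+\ii y$ and $\zeta_{+-}\zeta_{-+}=x^2-\chi^2$. The stationary value of $\mathcal E$ is $\frac12\tr(\ba_+\bv+\ba_-\bu)$. Its off-diagonal entries contribute
\be
-(x^2-\chi^2)\,\frac{p+p^2-2\kappa m}{m(R-\eta^2)}=(x^2-\chi^2)\,a .
\ee
Adding the diagonal entries, we obtain
\be
\ln R-2+\mathcal E=\ln R-2+2\re\left[\frac{\lambda^2\gamma_+}{1+\mu\gamma_+}-\frac{(\chi+\ii y)^2\gamma_+}{1+\kappa\gamma_+}\right]+(x^2-\chi^2)\,a .
\label{F0}
\ee
For $c_2=0$ this is $2\re f_0(c)$.

To bring \eqref{F0} into the form \eqref{F}, we use
\be
2\re\frac{\gamma_+}{1+t\gamma_+}=\frac{p+2tm}{D_t},\qquad \im\frac{\gamma_+}{1+t\gamma_+}=\frac{\nu}{D_t},
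\ee
and the two identities
\be
a+\frac{p+2\kappa m}{D_\kappa}=\frac{4\kappa\nu^2(R-\eta)}{(R-\eta^2)D_\kappa},\qquad
\frac{p+2\kappa m}{D_\kappa}+\frac{R-\eta^2}{\kappa(R-\eta)D_\kappa}=b .
\ee
Both follow on clearing denominators, with $mR=1+p+m$ and $4\nu^2=4m-p^2$. By the first identity and $\chi\nu=xc_1$, the part of \eqref{F0} that depends on $z$ is
\be
x^2a+y^2\,\frac{p+2\kappa m}{D_\kappa}+\frac{4xyc_1}{D_\kappa}-\frac{4\kappa x^2c_1^2(R-\eta)}{(R-\eta^2)D_\kappa}.
\ee
Completing the square in $c_1$ and using the second identity gives \eqref{F}.

\section{Inversion of the Green's function}
\label{app:inversion}

Here we prove (G1)--(G3). The idea of describing a free convolution through the range of an explicit inverse goes back to Biane~\cite{biane}. Contraction arguments for operator-valued Green's functions were introduced in~\cite{helton}.

\subsection{Contraction}

Let $\hat G$ be the inverse operator in \eqref{green}. With respect to the trace $\tr\otimes\varphi$, equation \eqref{gcomp} gives $\|\hat G\|_2^2=2g_2/\epsilon$. Vary $\bq$ in a unit direction $\bm e$ and write $d\bg=|d\bg|\,\bm e'$. The Cauchy--Schwarz inequality gives
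\be
2|d\bg|=-(\tr\otimes\varphi)\big(\bm e'^*\hat G\bm e\,\hat G\big)\,|d\bq|\le\frac{2g_2}{\epsilon}\,|d\bq| .
\label{contraction}
\ee
So $\bg$ does not increase lengths in the hyperbolic metrics $|d\bq|/\epsilon$ and $|d\bg|/g_2$.

For $\bg_0$ and $x\ne0$ the inequality is strict. Equality would require $\bm e'^*\hat G\bm e=-\hat G^*$, that is, $\hat G^{-1}=-\bm e(\hat G^{-1})^*\bm e'^*$. Write $\hat G^{-1}=M_{\rm r}+\bi M_{\rm i}+\bq$ with the self-adjoint operators
\be
M_{\rm r}=K^*K-\sqrt{2\kappa}\,y\,s_2-x^2+y^2,\qquad M_{\rm i}=x\big(\sqrt{2\kappa}\,s_2-2y\big).
\ee
The operators $M_{\rm r}$, $M_{\rm i}$ and $1$ are linearly independent, so we can compare their coefficients. The first gives $\bm e'=-\bm e$. The other two then show that $\bm e$ anticommutes with $\bi$ and with $\bj$. Hence $\bm e=\pm\bi\bj$, which is not in the span of $1,\bi,\bj$.

\subsection{Proof of (G1)}

First let $\alpha=0$. Consider the open set $\mathcal U$ of all $(\bc,\lambda,x,y)$ with $c_2>0$, $R>1$ and $\Lambda_0<0$. By \eqref{F}, $\Lambda_0$ is $-(R-1)/(mR)$ plus a quadratic form in $(\lambda,x,y)$. So $\mathcal U$ is preserved when $(\lambda,x,y)$ is scaled towards zero, and at zero it contains the whole convex set $\{c_2>0,\ c_0>-1/2\}$. It is therefore connected.

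On $\mathcal U$ the point $\bQ_0(\bc)$ has $\epsilon=-c_2\Lambda_0>0$, so $\bg_0(\bQ_0(\bc))$ is defined and real analytic. For large $\epsilon$, $\bg_0(\bq)$ is small and has $R>1$. By appendix~\ref{app:dyson}, $\bQ_0$ is then a left inverse of $\bg_0$, and so $\bg_0$ is a local diffeomorphism there. Thus $\bg_0(\bQ_0(\bc))=\bc$ on a nonempty open subset of $\mathcal U$, and hence on all of $\mathcal U$.

Now let $\alpha>0$. Additivity of matrix-valued $R$-transforms~\cite{mingo} gives
\be
\bg(\bq)=\bg_0\big(\bq+\mathcal R(\bg(\bq))\big),\qquad \mathcal R(\bc)=\alpha(\beta^{-1}+\bc)^{-1}.
\label{subord}
\ee
This holds for large $\epsilon$, and for all $\epsilon>0$ by analyticity. The map $\mathcal R$ is a hyperbolic isometry from $\{c_2>0\}$ onto $\{\epsilon>0\}$. Adding $\bq$ increases $\epsilon$ and so strictly shortens every curve. Therefore
\be
\bq'\mapsto\bq+\mathcal R(\bg_0(\bq'))
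\label{fixed}
\ee
has at most one fixed point, since otherwise it would shorten the geodesic between two of them.

From $F=F_0+\alpha\ln D_\beta$ we have
\be
\bQ=\bQ_0-\mathcal R,\qquad \Lambda=\Lambda_0+\alpha/|\beta^{-1}+\bc|^2 .
\label{split}
\ee
If $\bc$ satisfies the hypotheses of (G1), then $\Lambda_0<0$, and so $\bc=\bg_0(\bq+\mathcal R(\bc))$ with $\bq=\bQ(\bc)$. Both $\bq+\mathcal R(\bc)$ and $\bq+\mathcal R(\bg(\bq))$ are thus fixed points of \eqref{fixed}. They coincide, which proves $\bg(\bq)=\bc$.

\subsection{Proof of (G2) and (G3)}

Combining (G1) with \eqref{contraction} gives $|d\bQ|\ge|\Lambda|\,|d\bc|$ wherever (G1) applies. By continuity this bound also holds at a point with $c_2=0$ and $\Lambda<0$. Near such a point $\bQ$ has a real analytic inverse, whose component $c_2$ is odd in $\epsilon$. For small $\epsilon>0$ this inverse equals $\bg$, by (G1).

At the point itself $q_0+\ii q_1=-f'(c)$. By \eqref{gcomp}, the function $g_2/\epsilon=\varphi[(T^*T+\epsilon^2)^{-1}]$ therefore extends analytically in $\epsilon^2$ through zero, with real coefficients. Stieltjes inversion shows that $T^*T$ has no spectral weight near zero. Since $\varphi$ is a faithful trace, $T$ is invertible. Analytic extension criteria of this type were developed in~\cite{hallho}. Letting $\epsilon\to0$ in \eqref{gcomp}, with $\epsilon=-c_2\Lambda$, gives the two identities in (G2).

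Under the hypotheses of (G3) we have $\Lambda=0$, so \eqref{split} gives $\Lambda_0=-\alpha/|\beta^{-1}+\bc|^2<0$. The strict form of \eqref{contraction} yields, for $d\bc\neq0$,
\be
|d\bQ_0|>|\Lambda_0|\,|d\bc|=|d\mathcal R| .
\ee
Hence $d\bQ=d\bQ_0-d\mathcal R\ne0$, which is (G3).

\section{Convergence of finite networks}
\label{app:finite}

We use the theorem of~\cite{fan} that GOE matrices are strongly asymptotically free from any deterministic matrices that converge strongly. This means that the normalized trace and the operator norm of every polynomial converge almost surely to their free limits. Up to scale, $G$ and $B$ are disjoint off-diagonal blocks of a single GOE matrix, extracted by deterministic matrix units. So $(K,K^T,B^TB)$ converges strongly to $(K,K^*,\beta w)$.

In particular the smallest singular value of $M_N(z)$ converges to that of $M(z)$. It is also locally Lipschitz in $z$, uniformly for large $N$, and (F2) follows. The zeros of $\det M_N$ remain bounded, and $N^{-1}\ln\det(M_N^*M_N+\epsilon^2)\to U_\epsilon$ for each $\epsilon>0$.

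For (F1), fix $z\ne0$ and let $\sigma_1\le\dots\le\sigma_N$ denote singular values. We prove below that, with constants $C$ independent of $N$ and $n$,
\be
\big\langle\sigma_{5n}(M_N)^{-2}\big\rangle\le C(N/n)^4\quad(2\le n\le N/5),\qquad
\big\langle\ln^+(1/\sigma_1(M_N))\big\rangle\le C\ln N .
\label{sv}
\ee
With Jensen's inequality these bounds give
\be
\Big\langle\frac1N\sum_l\ln\big(1+\epsilon^2/\sigma_l^2\big)\Big\rangle\le\int_0^1\ln(1+C\epsilon^2u^{-4})\,du+O\Big(\frac{\ln N}{N}\Big).
\ee
The right hand side vanishes as $N\to\infty$ and then $\epsilon\to0$, so $U_N(z)\to U(z)$ in probability. For zeros in a bounded set, convergence of the potential at almost every $z$ implies weak convergence of their distribution~\cite{bordenave}. This is (F1).

\subsection{Intermediate singular values}

We follow the distance method of Tao and Vu~\cite{taovu}. For a matrix of full column rank, $\sum_l\sigma_l^{-2}=\sum_id_i^{-2}$, where $d_i$ is the distance of column $i$ from the span of the others. Conditionally on $B$ and on all other columns of $K$, column $i$ of $K$ is a real Gaussian vector $h$ with covariance at least $\theta/N$, where $\theta=\min(\mu,1-\eta^2)>0$.

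If a fixed complex matrix $T$ has $\ell\ge3$ singular values of size at least $t$, then for any fixed vector $v$
\be
\big\langle|Th+v|^{-2}\big\rangle\le\frac{2N}{\theta t^2(\ell-2)} .
\label{gauss}
\ee
Indeed, the real matrix $\re(T^*T)\ge T^*T/2$ has $\ell$ eigenvalues of size at least $t^2/2$. Anderson's inequality removes the shift, and the rest is the inverse moment of a $\chi^2_\ell$ variable.

Write $L_\pm=K\pm z$ and delete the last $n$ columns of $L_+$. Each $d_i$ is the norm of the projection of column $i$ onto a space of dimension at least $n+1$, and this space is fixed by the conditioning. So \eqref{gauss} gives $\langle d_i^{-2}\rangle\le CN/n$. Interlacing gives $n\,\sigma_{2n}(L_+)^{-2}\le\sum_id_i^{-2}$, and hence
\be
\big\langle\sigma_{2n}(L_+)^{-2}\big\rangle\le C(N/n)^2 .
\label{Lplus}
\ee

Next delete the last $4n$ columns of $M_N=L_+^TL_-+B^TB$. To bound $d_i$ from below, delete row $i$ as well. The other columns then no longer involve $h$. Column $i$ becomes $\hat L^Th+v$, where $\hat L$ is $L_+$ without its column $i$, and both $\hat L$ and $v$ are fixed by the conditioning.

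Let $\Pi$ project onto the orthogonal complement of the other columns, which has dimension at least $4n$. Then $\Pi\hat L^T$ has at least $2n$ singular values of size at least $\sigma_{2n}(\hat L)$, and $\sigma_{2n}(\hat L)\ge\sigma_{2n}(L_+)$. From \eqref{gauss} and \eqref{Lplus} we get $\langle d_i^{-2}\rangle\le C(N/n)^3$. Interlacing gives $n\,\sigma_{5n}(M_N)^{-2}\le\sum_id_i^{-2}$, which proves the first bound in \eqref{sv}.

\subsection{Smallest singular value}

We control $M_N^{-1}$ by logarithmic derivatives of the determinant, as Han~\cite{han} does for general pencils. In our case this takes a single identity. The gradients of $\ln\det M_N$ with respect to $K$ and $B$ are the matrices
\be
Y_K=L_-M_N^{-1}+L_+M_N^{-T},\qquad Y_B=B\big(M_N^{-1}+M_N^{-T}\big),
\ee
where $M_N^{-T}$ is the transposed inverse. Adding $M_NM_N^{-1}=1$ and $M_N^TM_N^{-T}=1$ gives
\be
2z\,L_-M_N^{-1}=2+(z-K^T)Y_K-B^TY_B .
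\label{gradid}
\ee

Every entry of $Y_K$, $Y_B$ and $L_-^{-1}$ is the logarithmic derivative of a polynomial of degree at most two in one entry of $K$ or $B$. Given all other entries, that entry has a density bounded by $C\sqrt N$. The logarithmic derivative exceeds $t$ in modulus only within distance $2/t$ of a root, and so with probability at most $C\sqrt N/t$.

We take a union bound over the $O(N^2)$ entries and use the Gaussian tails of $\|K\|$ and $\|B\|$. Equation \eqref{gradid} then gives $\langle\ln^+\|M_N^{-1}\|\rangle\le C\ln N$, which is the second bound in \eqref{sv}.

\end{document}
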